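\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{cosa}[thm]{}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\D}{\boldsymbol{\mathsf{D}}}
\newcommand{\LL}{\boldsymbol{\mathsf{L}}}
\newcommand{\R}{\boldsymbol{\mathsf{R}}}
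\newcommand{\T}{\boldsymbol{\mathsf{T}}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\qc}{\mathsf{qc}}
\newcommand{\DA}{\D(\A_\qc(X))}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\UF}{\mathfrak{U}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\inc}{\hookrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\id}{id}

\title[Schemes and stable homotopy categories]{The schemes whose derived category of quasi-coherent sheaves is a stable homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the schemes $X$ for which the derived category of quasi-coherent sheaves, $\DA$, is a unital algebraic stable homotopy category with a right $t$-exact smash product of unit $\CO_X$. They are the quasi-compact quasi-separated schemes that satisfy an explicit condition on the Koszul homology of the overlaps of affine open subsets. The condition holds for semi-separated, for noetherian and for perfect schemes. If it fails on a quasi-compact quasi-separated scheme, there is no such smash product at all. For smash products that lift the derived tensor product, we also determine all schemes for which $\DA$ is algebraic, unital or not. Finally, $\D_\qc(X)$ is a stable homotopy category for every quasi-separated scheme that is locally noetherian or a countable union of affine open subsets, but not for every separated scheme.
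\end{abstract}

\maketitle

\section*{Introduction}

Much of what can be done with spectra, or with complexes over a commutative ring, depends only on a short list of formal properties. Hovey, Palmieri and Strickland \cite{hps} collected them in the notion of \emph{stable homotopy category}. Such a category is triangulated, carries a closed smash product, and is generated by strongly dualizable objects. Strickland \cite{str} raised the question of whether the derived category $\DA$ of quasi-coherent sheaves on a non-affine scheme is an example. Alonso, Jerem\'{\i}as, P\'erez and Vale \cite[Corollaries 4.9 and 4.10]{ajpv} proved that it is, and that it is unital and algebraic, when $X$ is quasi-compact and semi-separated.

The known cases are those in which the functor $\bi\colon\DA\to\D_\qc(X)$ to complexes of sheaves with quasi-coherent homology is known to be an equivalence. By Bondal and Van den Bergh \cite{bb}, the target is generated by a compact perfect complex for every quasi-compact quasi-separated $X$. The functor $\bi$ is an equivalence if $X$ is quasi-compact and semi-separated \cite{BN} or noetherian \cite[Tag 09T4]{stacks}. Hall, Neeman and Rydh \cite{hnr} treat algebraic stacks under analogous hypotheses. On the negative side, Verdier \cite[Exp.~II, App.~I]{sga6} showed that $\bi$ need not be an equivalence. Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{ss} showed that a quasi-compact quasi-separated scheme has enough flat quasi-coherent sheaves only if it is semi-separated. So the construction of the smash product in \cite{ajpv}, by flat resolutions, cannot be pushed further. Neither negative result decides whether a smash product exists, and for noetherian schemes it exists even without flat resolutions.

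In this paper we find the exact range of validity of the theorem of \cite{ajpv}. Call a quasi-separated scheme \emph{weakly semi-separated} if
\[
\h^q(U\cap V,\widetilde J)=0\qquad(q>0)
\]
for all affine open subsets $U,V$ and all \emph{injective} $\CO_X(U)$-modules $J$. Asking the same for all modules gives semi-separation. The condition can be checked with Koszul complexes on one affine covering. It holds for many schemes that are neither semi-separated nor noetherian, for instance for all quasi-separated perfect schemes of characteristic $p$. Our main result, Corollary \ref{main}, says that \emph{for an arbitrary scheme $X$, the category $\DA$ is a unital algebraic stable homotopy category if and only if $X$ is quasi-compact and weakly semi-separated}. Here we ask of the smash product only that its unit be $\CO_X$ and that it preserve complexes in non-positive degrees. If $X$ is quasi-compact and quasi-separated, the mere existence of such a product already forces $X$ to be weakly semi-separated. It then implies all the other axioms, and also that $\bi$ is an equivalence (Corollary \ref{qcqs}).

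We also go beyond quasi-compact schemes. With a smash product that lifts the derived tensor product, $\DA$ is an algebraic stable homotopy category if and only if $X$ is weakly semi-separated and its quasi-compact open subsets have quasi-compact closures (Corollary \ref{mainalg}). If compact generators are not required, $\D_\qc(X)$ is a stable homotopy category for every quasi-separated scheme that is locally noetherian or a countable union of affine open subsets (Theorem \ref{countable}). The countability is sharp: there is a separated scheme, covered by $\aleph_1$ affine open subsets, for which this fails (Theorem \ref{counter}).

Some questions are left untouched. Apart from Example \ref{double}, we say nothing about smash products unrelated to the standard $t$-structure. Outside the quasi-compact quasi-separated case, our criteria are exact for algebraic stable homotopy categories but not for general ones. We do not treat formal schemes.

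The paper is organized as follows. The first section fixes the axioms and the kinds of smash product we consider. The second studies weakly semi-separated schemes and shows that the condition is sufficient, by known methods. The third contains the main argument: a smash product is automatically local on $X$, and this makes the condition necessary. The fourth shows what compactness of the unit or of the generators says about the topology of $X$, and deduces the two classifications. The last section deals with generators that are dualizable but not compact.

\section{The axioms}

\begin{cosa}\label{axioms}
A \emph{stable homotopy category} \cite[Definition 1.1.4]{hps} is a triangulated category $\T$ with coproducts such that:
\begin{enumerate}
\item $\T$ has a closed symmetric monoidal structure compatible with the triangulation;
\item there is a set of strongly dualizable objects contained in no proper localizing subcategory;
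\item every cohomological functor on $\T$ that takes coproducts to products is representable.
\end{enumerate}
It is \emph{algebraic} if the generators in (ii) can be taken compact. In that case every compact object is strongly dualizable \cite[Theorem 2.1.3]{hps}. It is \emph{unital algebraic} if, in addition, the unit is compact.
\end{cosa}

\begin{cosa}\label{cats}
We keep the notation of \cite{ajpv}. For a scheme $X$, the Grothendieck category of quasi-coherent sheaves is $\A_\qc(X)$. All sheaves, subsheaves and ideals below are quasi-coherent. The functor $\bi\colon\DA\to\D_\qc(X)$ preserves coproducts and homology sheaves, so it reflects isomorphisms. It is an equivalence if $X$ is affine \cite{BN}. A complex \emph{vanishes} on an open subset if its restriction is acyclic. For $x\in X$ we write $\iota_x\colon\spec k(x)\to X$ for the canonical map and put $\CK_x:=\iota_{x*}k(x)$.

Both $\DA$ and $\D_\qc(X)$ are homotopy categories of presentable stable $\infty$-categories, and the second satisfies Zariski descent as such (\cite[\S1.3.5]{ha}, \cite[\S2.2]{sag}). We use the following standard facts, valid in both categories; see \cite[\S1.4.4]{ha} and \cite{AJS}.
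\begin{enumerate}
\item Brown representability holds, and a set of objects whose shifts have zero right orthogonal is contained in no proper localizing subcategory.
\item Localizing subcategories are closed under filtered direct limits of complexes. If $\CC$ is compact, $\Hom(\CC,-)$ commutes with such limits.
\item If the category is compactly generated, every object is a filtered homotopy colimit of compact objects.
\end{enumerate}
The category $\D_\qc(X)$ is always taken with the product $\otimes^{\LL}$. It is closed, and its strongly dualizable objects are the perfect complexes, which form a set up to isomorphism. So for $\D_\qc(X)$ only axiom \ref{axioms}(ii) is in question. If $X$ is quasi-compact and quasi-separated, the compact objects of $\D_\qc(X)$ are the perfect complexes and one of them generates \cite[Theorem 3.1.1]{bb}. In that case $\D_\qc(X)$ is a unital algebraic stable homotopy category.
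\end{cosa}

\begin{cosa}\label{direct}
Let $j\colon U\inc X$ be an open embedding which is a quasi-compact morphism. On $\DA$ the functor $j^*$ has a right adjoint $\R_\qc j_*$, computed with K-injective resolutions in $\A_\qc(U)$. On $\D_\qc(X)$ it has the right adjoint $\R j_*$. In both cases the counit is an isomorphism. In particular, for $\CN=\R_\qc j_*\CM$ and any $\CG$, restriction gives a bijection
\[
\Hom(\CG,\CN)\longrightarrow\Hom(j^*\CG,j^*\CN),
\]
and likewise for $\R j_*$. There is a natural map $\epsilon_j\colon\bi\,\R_\qc j_*\to\R j_*\,\bi$.
\end{cosa}

Since flat resolutions are not available in general, we must say which monoidal structures on $\DA$ are allowed. Let $\D^{\le0}$ be the subcategory of complexes with no homology in positive degrees.

\begin{defn}
A \emph{smash product} on $\DA$ is a symmetric monoidal structure $\wedge$ with unit $\CO_X$ such that each $\CF\wedge-$ is a $\Delta$-functor that commutes with coproducts. It is \emph{connective} if $\D^{\le0}\wedge\D^{\le0}\subset\D^{\le0}$. It is \emph{geometric} if $\bi$ can be made a symmetric monoidal functor from $\wedge$ to $\otimes^{\LL}$.
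\end{defn}

A geometric smash product is connective, and the one in \cite{ajpv} is geometric. For a connective smash product we assume no relation with the tensor product of sheaves, nor with restriction to open subsets.

\section{Weakly semi-separated schemes}

\begin{defn}
A scheme $X$ is \emph{weakly semi-separated} if it is quasi-separated and every ordered pair $(U,V)$ of affine open subsets satisfies
\[
\h^q(U\cap V,\widetilde J)=0\quad\text{for all $q>0$ and all injective $\CO_X(U)$-modules $J$.}\tag{$*$}
\]
\end{defn}

For a sequence $\bff=(f_1,\dots,f_r)$ in a ring $A$, let $K(\bff^n)$ be the Koszul complex on $f_1^n,\dots,f_r^n$ and let $\h_q(\bff^n)$ be its homology. These form inverse systems in $n$. An inverse system $(M_n)$ is \emph{pro-zero} if for each $n$ some transition map $M_m\to M_n$ is zero. The sequence is \emph{weakly proregular} if $(\h_q(\bff^n))_n$ is pro-zero for all $q\ge1$. The next proposition is the usual characterization of weak proregularity, which goes back to Grothendieck (see \cite{AJL,sch}), with $\h_1$ left out.

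\begin{prop}\label{koszul}
Let $U=\spec A$ and $U\cap V=D(f_1)\cup\dots\cup D(f_r)$. Then $(*)$ holds if and only if $(\h_q(\bff^n))_n$ is pro-zero for all $q\ge2$.
\end{prop}

\begin{proof}
For an $A$-module $M$, the complex $\varinjlim_n\Hom_A(K(\bff^n),M)$ is the extended \v{C}ech complex of $M$. For $q\ge1$ its homology in degree $q+1$ is $\h^q(U\cap V,\widetilde M)$. So for $J$ injective
\[
\h^q(U\cap V,\widetilde J)\cong\varinjlim_n\Hom_A(\h_{q+1}(\bff^n),J).
\]
This vanishes if the system is pro-zero. Conversely, embed $\h_{q+1}(\bff^n)$ in an injective module $J$. If this embedding becomes zero in the limit, then some transition map into $\h_{q+1}(\bff^n)$ is zero.
\end{proof}

\begin{prop}\label{sorites}
Let $X$ be a quasi-separated scheme.
\begin{enumerate}
\item If $(*)$ holds for all ordered pairs of members of one affine open covering, then $X$ is weakly semi-separated.
\item If $X$ is semi-separated, locally noetherian, or a perfect scheme of characteristic $p$, then it is weakly semi-separated.
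\item If $X$ has a flat affine morphism to a weakly semi-separated scheme, then it is weakly semi-separated.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $j\colon U\inc X$. Then $(*)$ says that the sheaves $R^qj_*\widetilde J$ vanish on $V$, so it holds for all $V$ once it holds for the members of a covering. Now fix $V$. By Proposition \ref{koszul} and flat base change, $(*)$ passes from $U$ to its affine open subsets, and from a finite affine open covering of $U$ to $U$. This proves (i). Statement (iii) follows from (i) and flat base change.

In (ii) the first case is clear. The other two hold because every finite sequence is weakly proregular in a noetherian ring \cite{sch} and in a perfect ring. The latter fact is due to Gabber and Ramero; see \cite[Theorem 4.2]{ando}.
\end{proof}

The hypothesis of \cite{ajpv} is what remains of ours if one asks for stability under nilpotent thickenings.

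\begin{prop}\label{thick}
A quasi-separated scheme $X$ is semi-separated if and only if the split square-zero extension $\spec(\CO_X\oplus\CM)$ is weakly semi-separated for every sheaf $\CM$.
\end{prop}

\begin{proof}
A scheme affine over a semi-separated one is semi-separated. Conversely, suppose that $W=U\cap V$ is not affine, where $j\colon U=\spec A\inc X$ and $V$ are affine. By Serre's criterion there is a largest $d$ such that $\h^d(W,\widetilde N)\neq0$ for some $A$-module $N$, and $d>0$. On $A$-modules the functor $\h^d(W,-)$ is right exact and commutes with sums. Hence it is a tensor product functor and takes pure monomorphisms to monomorphisms.

Put $(-)^\vee=\Hom_\ZZ(-,\mathbb{Q}/\ZZ)$ and $\CM=j_*\widetilde{N^\vee}$. Over the ring $A'=A\oplus N^\vee$ the module $J=A'^\vee$ is injective. As an $A$-module it has $N^{\vee\vee}$ as a direct summand, so it has $N$ as a pure submodule. Thus $\h^d(W,\widetilde J)\ne0$.
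\end{proof}

We now compare the two derived categories. The argument is the induction of B\"okstedt and Neeman \cite{BN}, in the form given in \cite[Tag 09T6]{stacks}. We include it because we need a version with supports.

\begin{lem}\label{eps}
Let $j\colon Y\inc X$ be an open embedding which is a quasi-compact morphism. If $R^qj_*\CE=0$ for all $q>0$ and all injective objects $\CE$ of $\A_\qc(Y)$, then $\epsilon_j$ is an isomorphism.
\end{lem}

\begin{proof}
Every complex in $\A_\qc(Y)$ has a K-injective resolution $\CE^\bullet$ with injective terms \cite[Tag 079P]{stacks}. Let $V\subset X$ be an affine open subset. The scheme $Y\cap V$ is quasi-compact and separated. So $\R\Gamma(Y\cap V,\CE^\bullet)$ is the total alternating \v{C}ech complex for a finite affine covering. By hypothesis the \v{C}ech complex of each $\CE^n$ is a resolution of $\Gamma(Y\cap V,\CE^n)$, and its length is bounded independently of $n$. Hence $\Gamma(V,j_*\CE^\bullet)\to\R\Gamma(Y\cap V,\CE^\bullet)$ is a quasi-isomorphism.
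\end{proof}

Say that $\CF\in\DA$ is \emph{$\bi$-local} if $\Hom(\CG,\CF)\to\Hom(\bi\CG,\bi\CF)$ is bijective for all $\CG$. These objects form a triangulated subcategory.

\begin{prop}\label{supports}
Let $X$ be weakly semi-separated and let $T\subset X$ be closed and quasi-compact. Every object of $\DA$ that vanishes off $T$ is $\bi$-local. Every object of $\D_\qc(X)$ that vanishes off $T$ is in the essential image of $\bi$. In particular, $\bi$ is an equivalence if $X$ is quasi-compact.
\end{prop}

\begin{proof}
Let $j\colon U\inc X$ be an affine open subset. By Lemma \ref{eps}, $\epsilon_j$ is an isomorphism. Since $\bi$ is an equivalence on $U$, it follows from \ref{direct} that every $\R_\qc j_*\CM$ is $\bi$-local. It also follows that $\R j_*$ takes values in the essential image of $\bi$.

We use induction on the number of affine open subsets of $X$ needed to cover $T$, the case $T=\emptyset$ being trivial. Let $U$ be one of them. For $\CF\in\DA$ vanishing off $T$, consider the triangle
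\[
\CF'\longrightarrow\CF\longrightarrow\R_\qc j_*j^*\CF\overset{+}{\longrightarrow}.
\]
The third term vanishes off $T$, because $\R j_*j^*\bi\CF$ does. So $\CF'$ vanishes off $T\setminus U$ and is $\bi$-local by induction. Hence $\CF$ is $\bi$-local.

For $\CG\in\D_\qc(X)$ vanishing off $T$, consider the triangle $\CG'\to\CG\to\R j_*j^*\CG\to\CG'[1]$. By induction and the first paragraph, its last map goes between images of $\bi$-local objects. So it lifts to $\DA$, and $\CG[1]$ is the image of a cone of the lift.
\end{proof}

\section{Closed structure}

In this section we show that weak semi-separation is forced by the existence of a smash product. Until the end of the proof of Theorem \ref{necessary}, $X$ is a quasi-separated scheme and $\wedge$ is a connective smash product on $\DA$.

\begin{cosa}
An ideal $\CI\subset\CO_X$ gives a natural transformation
\[
\mu_\CF\colon\CI\wedge\CF\longrightarrow\CO_X\wedge\CF\cong\CF .
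\]
We say that $\CI$ \emph{kills} $\CF\in\DA$ if $\mu_\CF=0$. This notion refers to $\wedge$. We do not know beforehand that for a sheaf it means $\CI\CF=0$.
\end{cosa}

\begin{lem}\label{kills}
Let $\CI\subset\CO_X$ be an ideal.
\begin{enumerate}
\item If $\CI$ kills $\CF$, it kills $\CF\wedge\CG$ for all $\CG$ and $\CH^n(\CF)$ for all $n$.
\item The sheaves killed by $\CI$ are closed under subsheaves, quotients and coproducts.
\item For an ideal $\CI'$, the sheaf $\CO_X/\CI'$ is killed by $\CI$ if and only if $\CI\subset\CI'$.
\item A complex killed by $\CI$ vanishes off the zero set $Z(\CI)$ of $\CI$.
\end{enumerate}
\end{lem}

\begin{proof}
We use two remarks. First, a map from an object of $\D^{\le0}$ to a sheaf is determined by its effect on $\CH^0$. Second, if a map $\CF\to\CF''$ in $\D^{\le0}$ is surjective on $\CH^0$, then so is $\CI\wedge\CF\to\CI\wedge\CF''$. Indeed, the hypothesis says that the cone lies in $\D^{\le0}[1]$, and $\CI\wedge-$ preserves this subcategory. In particular, if $\CI$ kills $\CF$ and $\CF''$ is a sheaf, then $\CI$ kills $\CF''$.

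(i) Under the associativity isomorphism, $\mu_{\CF\wedge\CG}=\mu_\CF\wedge\id_\CG$. This gives the first claim. It shows that $\CI$ kills $\CF[n]\cong\CF\wedge\CO_X[n]$, so we may take $n=0$. Since $\CI\wedge\tau^{\le0}\CF$ lies in $\D^{\le0}$, a map from it to $\tau^{\le0}\CF$ is determined by its composite with $\tau^{\le0}\CF\to\CF$. By naturality of $\mu$, the ideal $\CI$ kills $\tau^{\le0}\CF$. By the remarks it kills $\CH^0(\CF)$.

(ii) Subsheaves are handled by the first remark and naturality, and quotients by the second. For coproducts, use that $\CI\wedge-$ commutes with them.

(iii) The composite $\CI\cong\CI\wedge\CO_X\to\CI\wedge\CO_X/\CI'\xrightarrow{\mu}\CO_X/\CI'$ is the canonical map, and the first arrow is surjective on $\CH^0$.

(iv) By (i) we may assume that the complex is a sheaf $\CF$. Suppose that $\CF(V)\ne0$ for an affine open subset $v\colon V\inc X$ disjoint from $Z(\CI)$. Choose a nonzero cyclic submodule $L\subset\CF(V)$ and a surjection $L\to k(x)$ with $x\in V$. Let $\CF'\subset\CF$ be the preimage of $v_*\widetilde L$ under $\CF\to v_*v^*\CF$. We get a map $\phi\colon\CF'\to\CK_x$ that is nonzero on the stalk at $x$.

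On an affine open subset containing $x$, the sheaf $\CK_x$ has sections $k(x)$ and $\phi$ is nonzero on sections. On the other affine open subsets $\CK_x$ vanishes. So the maps $a\phi$, for $a\in k(x)$, form a surjection $\bigoplus_a\CF'\to\CK_x$. By (ii), $\CI$ kills $\CK_x$ and hence the image of $\CO_X\to\CK_x$. By (iii), $x\in Z(\CI)$, a contradiction.
\end{proof}

\begin{lem}\label{local}
Assume that $X$ is quasi-compact or that $\wedge$ is geometric. If $\CF$ has bounded below homology and vanishes on an open subset $U$, then $\CF\wedge\CG$ vanishes on $U$ for every $\CG$.
\end{lem}

\begin{proof}
The geometric case is clear, so let $X$ be quasi-compact. Fix $\CG$. The objects $\CF$ such that $\CF\wedge\CG$ vanishes on $U$ form a localizing subcategory $\mathsf{S}$. Since $\CF=\varinjlim_n\tau^{\le n}\CF$, it suffices by \ref{cats}(ii) to show that $\mathsf S$ contains every sheaf $\CF$ that vanishes on $U$.

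By \ref{cats}(ii) and Zorn's lemma, $\CF$ has a maximal subsheaf in $\mathsf S$. As $\mathsf S$ is closed under extensions, the quotient has no nonzero subsheaf in $\mathsf S$. So it is enough to find a nonzero subsheaf in $\mathsf S$ of any nonzero sheaf $\CF$ that vanishes on $U$.

Take a finite affine open covering $j_l\colon U_l\inc X$, $1\le l\le n$. Put $\CF_0=\CF$ and
\[
\CF_l=\ker(\CF_{l-1}\to j_{l*}j_l^*\CF_{l-1}).
\]
Then $\CF_l$ vanishes on $U_1\cup\dots\cup U_l$, so there is an $l$ with $\CF_{l-1}\neq0$ and $\CF_l=0$. Thus $\CF_{l-1}$ is a nonzero subsheaf of $\CN:=j_{l*}j_l^*\CF_{l-1}$, and $\CN$ vanishes on $U$. A nonzero element of $\CN(X)=\CF_{l-1}(U_l)$ generates a subsheaf $\CO_X/\CI\subset\CN$, and $Z(\CI)\cap U=\emptyset$. The intersection of this subsheaf with $\CF_{l-1}$ is nonzero on $U_l$. It is killed by $\CI$, by Lemma \ref{kills}(ii) and (iii). So it lies in $\mathsf S$, by Lemma \ref{kills}(i) and (iv).
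\end{proof}

\begin{thm}\label{necessary}
Let $X$ be a quasi-separated scheme with a connective smash product $\wedge$ on $\DA$. If $X$ is quasi-compact or $\wedge$ is geometric, then $X$ is weakly semi-separated.
\end{thm}

\begin{proof}
Let $j\colon U=\spec A\inc X$ and $V$ be affine open subsets. Write $W:=U\cap V=D(f_1)\cup\dots\cup D(f_r)$ and $\ia:=(f_1,\dots,f_r)$. Let $\CI$ be the kernel of $\CO_X\to j_*\widetilde{A/\ia}$. The target vanishes on $V$, so $Z(\CI)\cap V=\emptyset$.

We claim that $\CN:=\R_\qc j_*\widetilde M$ vanishes on $V$ for every $A/\ia$-module $M$. Let $\CF\subset j_*\widetilde M$ be the subsheaf generated by the global sections. Each global section factors through $\CO_X\to j_*\widetilde{A/\ia}$. So $\CF$ is a quotient of a coproduct of copies of $\CO_X/\CI$, and $\CI$ kills $\CF$ by Lemma \ref{kills}. The composite $a\colon\CF\to j_*\widetilde M\to\CN$ is an isomorphism on $U$, and its cone has bounded below homology. By Lemma \ref{local}, $\id_\CI\wedge a$ is also an isomorphism on $U$. Now
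\[
\mu_\CN\circ(\id_\CI\wedge a)=a\circ\mu_\CF=0,
\]
so $j^*\mu_\CN=0$. By \ref{direct}, a map to $\CN$ is determined by its restriction to $U$. Hence $\mu_\CN=0$, and the claim follows from Lemma \ref{kills}(iv). Using truncation triangles, we see that the claim also holds for any bounded complex $M$ of $A$-modules whose homology is annihilated by $\ia$.

Let $J$ be an injective $A$-module and put $D:=\Gamma(W,\widetilde J)$. We apply the claim to $M=\Hom_A(K(\bff),J)$, whose homology is annihilated by $\ia$. This is a bounded complex of injective modules, so $\R_\qc j_*\widetilde M=j_*\widetilde M$. Therefore the complex
\[
\Gamma(V,j_*\widetilde M)=\Hom_A(K(\bff),D)
\]
is acyclic. The same holds with $\bff^n$ in place of $\bff$, since $W$ does not change. Passing to the limit, the extended \v{C}ech complex of $D$ is acyclic. So $\h^q(W,\widetilde D)=0$ for $q>0$. But $\widetilde D$ is the direct image of $\widetilde J|_W$ under $W\inc U$, so $\widetilde D|_W\cong\widetilde J|_W$. This proves $(*)$.
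\end{proof}

\begin{cor}\label{qcqs}
For a quasi-compact quasi-separated scheme $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is weakly semi-separated;
\item $\bi\colon\DA\to\D_\qc(X)$ is an equivalence;
\item $\DA$ is a unital algebraic stable homotopy category for a geometric smash product;
\item $\DA$ is a stable homotopy category for a connective smash product;
\item $\DA$ has a connective smash product.
\end{enumerate}
\end{cor}

\begin{proof}
Proposition \ref{supports} gives (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii), transport the structure of $\D_\qc(X)$ recalled in \ref{cats}. The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(v) are trivial, and (v)$\Rightarrow$(i) is Theorem \ref{necessary}.
\end{proof}

\begin{ex}\label{double}
Let $X$ be obtained by gluing two copies $U,V$ of $\spec A$ along a quasi-compact open subset $W$, as in Verdier's example. Let $\pi\colon X\to\spec A$ be the projection. We show that here \emph{every} smash product is connective.

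The localizing subcategory generated by $\CO_X$ contains the image of $\pi^*$. A sheaf $\CF$ that vanishes on $W$ is a direct summand of $\pi^*\pi_*\CF$. For any sheaf $\CF$, the map $\pi^*\pi_*\CF\to\CF$ is an isomorphism on $W$. So this subcategory contains all sheaves, and by \ref{cats}(ii) it is all of $\DA$. Hence every localizing subcategory is an ideal for $\wedge$. In particular, $-\wedge\CG$ preserves the maps that are isomorphisms on $j\colon U\inc X$.

Let $\CF,\CG\in\D^{\le0}$. The maps $\CF\to\R_\qc j_*j^*\CF\leftarrow\pi^*j^*\CF$ are isomorphisms on $U$, so $\CF\wedge\CG$ and $\pi^*j^*\CF\wedge\CG$ agree on $U$. The object $\pi^*j^*\CF$ is a complex of free sheaves in degrees $\le0$, and is the homotopy colimit of its brutal truncations. Thus $\pi^*j^*\CF\wedge\CG\in\D^{\le0}$. The same argument applies to $V$, so $\wedge$ is connective.

Now let $k$ be a field, let $A$ be the split square-zero extension of $k[x,y]$ by $\h^2_{(x,y)}(k[x,y])$, and let $W=D(x)\cup D(y)$. The module $\h_2(x^n,y^n)$ is the annihilator of $(x^n,y^n)$ in $A$, and the transition maps are multiplication by $xy$. The nonzero classes $x^{-n}y^{-n}$ are compatible, so the system is not pro-zero. By Corollary \ref{qcqs}, $\DA$ has no smash product. In particular, it has no structure of stable homotopy category with unit $\CO_X$.
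\end{ex}

\section{Compact generators}

In this section $X$ is an arbitrary scheme. Closed subsets carry their reduced structure. Note that if $T$ is the intersection of a downward directed family of closed subsets $S$, then $\CO_T=\varinjlim\CO_S$. We begin with a way to detect the failure of quasi-separation.

\begin{cosa}\label{ultra}
Let $\UF$ be an ultrafilter on the set $X$. For an affine open subset $U=\spec A$ that belongs to $\UF$, let $x_U\in U$ be the prime ideal $\{a\in A: D(a)\notin\UF\}$. A constructible subset of $U$ belongs to $\UF$ if and only if it contains $x_U$. If $x_U$ lies in another affine open subset $U'$, then $U'\in\UF$ and $x_{U'}=x_U$. To see this, use a neighborhood of $x_U$ that is principal in both $U$ and $U'$.

Let $T$ be the intersection of the closed members of $\UF$. It consists of the points all of whose open neighborhoods belong to $\UF$. So $T\cap U=\overline{\{x_U\}}\cap U$ for every affine $U\in\UF$. An affine open subset $U'$ that meets $\overline{\{x_U\}}$ contains $x_U$, so $x_{U'}=x_U$. It follows that $\overline{\{x_U\}}$ is open and closed in $T$.

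Suppose that $X$ is not quasi-separated. Choose affine open subsets $U,V$ such that $U\cap V$ is not quasi-compact. Choose $\UF$ containing the sets $(U\cap V)\setminus W$, where $W\subset U\cap V$ is open and quasi-compact. Put $u:=x_U$ and $v:=x_V$. Then $u\notin V$, since otherwise some such $W$ would belong to $\UF$. Hence $u$ and $v$ are points of $T$, the sheaf $\CO_{\overline{\{u\}}}$ is a direct factor of $\CO_T$, and this factor vanishes at $v$.
\end{cosa}

\begin{prop}\label{unit}
If $\CO_X$ is compact in $\DA$ or in $\D_\qc(X)$, then $X$ is quasi-compact and quasi-separated.
\end{prop}

\begin{proof}
By \ref{cats}(ii), $\Gamma(X,-)$ commutes with filtered direct limits of sheaves. We have $\varinjlim\CO_{X\setminus U}=0$, where $U$ runs over the quasi-compact open subsets. So $1=0$ in $\Gamma(X,\CO_{X\setminus U})$ for some $U$, and $X=U$.

Suppose that $X$ is not quasi-separated, and use the notation of \ref{ultra}. There is an idempotent in $\Gamma(X,\CO_T)$ with value $1$ at $u$ and $0$ at $v$. It lifts to an idempotent in $\Gamma(X,\CO_S)$ for some closed $S\in\UF$. So $S$ is a disjoint union of two closed subsets, one containing $u$ and the other $v$. One of them belongs to $\UF$ and therefore contains $T$, a contradiction.
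\end{proof}

\begin{cor}\label{main}
Let $X$ be any scheme. The category $\DA$ is a unital algebraic stable homotopy category for some connective smash product if and only if $X$ is quasi-compact and weakly semi-separated.
\end{cor}

\begin{proof}
Combine Proposition \ref{unit} and Corollary \ref{qcqs}.
\end{proof}

\begin{cosa}\label{taut}
Following Huber \cite[\S5.1]{huber}, we call $X$ \emph{taut} if it is quasi-separated and every quasi-compact open subset has quasi-compact closure. An infinite chain of projective lines is a connected example that is not quasi-compact.

Let $\Sigma$ be the set of quasi-compact closed subsets $T\subset X$ such that $X\setminus T\inc X$ is a quasi-compact morphism. If $X$ is taut, every quasi-compact open subset $U$ is contained in a member of $\Sigma$. Indeed, choose a quasi-compact open subset $U'\supset\overline U$. The set $\overline{U'}\setminus U'$ is quasi-compact, so it lies in a quasi-compact open subset $U''$ disjoint from $\overline U$. Then $T:=\overline{U'}\setminus U''=U'\setminus U''$ is closed, is quasi-compact and contains $U$. Its complement meets each affine open subset in a constructible, hence quasi-compact, set.
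\end{cosa}

\begin{prop}\label{tautsuff}
If $X$ is taut, then $\D_\qc(X)$ is generated by compact perfect complexes. If moreover $X$ is weakly semi-separated, then $\bi$ is an equivalence.
\end{prop}

\begin{proof}
Let $T\in\Sigma$, let $j\colon Y=X\setminus T\inc X$, and choose a quasi-compact open subset $U\supset T$. By \cite[Theorem 6.8]{rou}, the objects of $\D_\qc(U)$ that vanish off $T$ are generated by one perfect complex that vanishes off $T$. Let $\CP_T$ be its extension by zero to $X$. It is perfect, and it is compact because $\Hom(\CP_T,\CG)=\Hom(\CP_T|_U,\CG|_U)$.

Suppose that $\Hom(\CP_T,\CG[n])=0$ for all $n$. The cone of $\CG\to\R j_*j^*\CG$ has the same property and vanishes off $T$, so it is zero. Then $\CG$ vanishes on every open subset contained in $T$. By \ref{taut}, the objects $\CP_T$ generate $\D_\qc(X)$.

Now let $X$ be weakly semi-separated. We check that Lemma \ref{eps} applies to $j$. Let $\CE$ be injective in $\A_\qc(Y)$ and let $V\subset X$ be an affine open subset. Choose $T'\in\Sigma$ containing $V$. Cover the quasi-compact set $Y\cap T'$ by finitely many affine open subsets $g_l\colon U_l\inc Y$, and let $h\colon Y\setminus T'\inc Y$. Embed each $\CE(U_l)$ in an injective module $J_l$. Then $\CE$ embeds in
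\[
h_*h^*\CE\oplus\bigoplus_l g_{l*}\widetilde J_l,
\]
and so is a direct summand of it. The first term vanishes on $Y\cap V$. For the others, $(*)$ gives $g_{l*}\widetilde J_l\cong\R g_{l*}\widetilde J_l$, and then $\h^q(Y\cap V,g_{l*}\widetilde J_l)=\h^q(U_l\cap V,\widetilde J_l)=0$ for $q>0$. So $\h^q(Y\cap V,\CE)=0$ for $q>0$, and $\epsilon_j$ is an isomorphism.

By Proposition \ref{supports}, $\CP_T\cong\bi\CC_T$ for some $\CC_T\in\DA$. We claim that
\[
\Hom(\CC_T,\CF)\longrightarrow\Hom(\CP_T,\bi\CF)
\]
is bijective for all $\CF$. Consider the triangle $\CF'\to\CF\to\R_\qc j_*j^*\CF\overset{+}\to$. The claim holds for the shifts of $\CF'$, which vanish off $T$, by Proposition \ref{supports}. For the shifts of the third term both groups are zero, by adjunction and because $\epsilon_j$ is an isomorphism. The claim follows.

Since $\bi$ reflects isomorphisms, the claim shows that the objects $\CC_T$ generate $\DA$. The objects $\CG$ such that $\bi$ is bijective on $\Hom(\CG,\CF)$ for all $\CF$ form a localizing subcategory that contains them. So $\bi$ is fully faithful. Its essential image is then localizing and contains all the $\CP_T$.
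\end{proof}

\begin{prop}\label{tautnec}
Let $\T$ be either $\D_\qc(X)$, or $\DA$ with a geometric smash product. If $\T$ is an algebraic stable homotopy category, then $X$ is taut.
\end{prop}

\begin{proof}
We write $\wedge$ for the product in both cases and omit $\bi$. Compact objects of $\T$ are strongly dualizable, so they are perfect complexes.

Suppose that $X$ is not quasi-separated, and use the notation of \ref{ultra}. By \ref{cats}(iii) there are a compact object $\CC$ and a map $\CC\to\CO_{\overline{\{u\}}}$ that is nonzero on $\CH^0(-)_u$. Its composite with the inclusion $\CO_{\overline{\{u\}}}\to\CO_T$ lifts to a map $\phi\colon\CC\to\CO_S$, for some closed $S\in\UF$. Let $B$ be the set of $y\in S$ such that $\CC\to\CO_S\to\CK_y$ is nonzero in $\D_\qc(X)$. Then $u\in B$ and $v\notin B$.

On a small affine open subset, $\CC$ is a bounded complex of finite free modules and $\phi$ is given by a row vector. A point $y\in S$ lies in $B$ exactly when adding this row to the matrix of $d^0$ raises its rank over $k(y)$. So $B$ is locally the intersection of $S$ with a constructible set. By \ref{ultra}, $u\in B$ implies $B\in\UF$, and this implies $v\in B$. This contradiction shows that $X$ is quasi-separated.

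Let $\CC$ be any compact object, with dual $\CC^\vee$. Then $\CC\wedge\CC^\vee$ is compact, so $\Hom(\CC,\CC\wedge-)$ commutes with filtered direct limits. Since $\varinjlim\CO_{X\setminus U}=0$, the map $\CC\to\CC\wedge\CO_{X\setminus U}$ is zero for some quasi-compact open subset $U$. For $y\notin U$, the unit
\[
\CC\longrightarrow\CC\otimes^{\LL}\CK_y\cong\iota_{y*}\LL\iota_y^*\CC
\]
factors through this map. So $\LL\iota_y^*\CC=0$, and the perfect complex $\CC$ vanishes near $y$. Thus the support of $\CC$, which is closed and locally constructible, is quasi-compact.

These supports cover $X$, because the compact objects generate and $\CO_X$ has no zero stalk. A quasi-compact open subset is compact in the constructible topology, so finitely many of the supports cover it. Hence its closure is quasi-compact.
\end{proof}

\begin{cor}\label{mainalg}
Let $X$ be any scheme.
\begin{enumerate}
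\item $\DA$ is an algebraic stable homotopy category for some geometric smash product if and only if $X$ is taut and weakly semi-separated.
\item $\D_\qc(X)$ is an algebraic stable homotopy category if and only if $X$ is taut. It is unital algebraic if and only if $X$ is quasi-compact and quasi-separated.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Propositions \ref{unit}, \ref{tautsuff} and \ref{tautnec} with Theorem \ref{necessary} and \ref{cats}.
\end{proof}

\section{Strongly dualizable generators}

An irreducible scheme that is not quasi-compact is never taut, so $\D_\qc(X)$ is not algebraic. It may still be generated by perfect complexes. We construct them by extending from one affine open subset to the next, as in \cite{tt,Ngd,bb}. The usual way of removing the obstruction in $K_0$ replaces $\CP$ by $\CP\oplus\CP[1]$, and this cannot be repeated infinitely often. Instead we carry along a trivialization of the class of $\CP$.

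\begin{cosa}\label{space}
Let $X$ be quasi-separated and fix $\CF\in\D_\qc(X)$. We work with $\infty$-categories, and all limits and fibers of spaces are homotopy limits. For a quasi-compact open subset $U$, let $\mathsf K(U)$ be the underlying space of the non-connective $K$-theory spectrum of perfect complexes on $U$. Let $\mathsf Q(U)$ be the space of triples $(\CP,\phi,\gamma)$, where $\CP$ is a perfect complex on $U$, $\phi\colon\CP\to\CF|_U$ is a map, and $\gamma$ is a path in $\mathsf K(U)$ from $[\CP]$ to $0$. Descent for perfect complexes and the Mayer--Vietoris theorem for $K$-theory \cite[Theorem 8.1]{tt} give
\[
\mathsf Q(U\cup V)\simeq\mathsf Q(U)\times_{\mathsf Q(U\cap V)}\mathsf Q(V).
\]
For any open subset $Y$, put $\mathsf Q(Y):=\lim\mathsf Q(U)$, where $U\subset Y$ is open and quasi-compact. By descent, a point of $\mathsf Q(X)$ gives a perfect complex on $X$ with a map to $\CF$.
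\end{cosa}

\begin{lem}\label{extend}
Let $V\subset X$ be an affine open subset and let $W\subset V$ be open and quasi-compact. Then $\mathsf Q(V)\to\mathsf Q(W)$ is surjective on $\pi_0$.
\end{lem}

\begin{proof}
Let $(\CP,\phi,\gamma)\in\mathsf Q(W)$. The class of $\CP$ in $K_0(W)$ is zero, so $\CP$ extends to a perfect complex on $V$ \cite[5.2.2]{tt}. By \cite[Theorem 2.1]{Ngd}, the extension $\CP'$ can be chosen so that $\phi$ extends to a map $\phi'\colon\CP'\to\CF|_V$.

The pair $([\CP'],\gamma)$ is a point of the fiber of $\mathsf K(V)\to\mathsf K(W)$. By the localization theorem \cite[Theorem 7.4]{tt}, $\pi_0$ of this fiber is the Grothendieck group of perfect complexes on $V$ that vanish on $W$. Every element of this group is the class of one such complex. Choose $\CP''$ whose class is opposite to that of $([\CP'],\gamma)$.

Then $([\CP'\oplus\CP''],\gamma)$ can be joined to the base point of the fiber. Such a path consists of a path $\gamma'$ in $\mathsf K(V)$ from $[\CP'\oplus\CP'']$ to $0$, together with a homotopy between $\gamma'|_W$ and $\gamma$. So $(\CP'\oplus\CP'',(\phi',0),\gamma')$ is the required extension.
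\end{proof}

\begin{thm}\label{countable}
Let $X$ be a quasi-separated scheme that is locally noetherian or a countable union of affine open subsets. Then $\D_\qc(X)$ is a stable homotopy category.
\end{thm}

\begin{proof}
By \ref{cats} we must show that every nonzero $\CF\in\D_\qc(X)$ receives a nonzero map from a perfect complex. Choose an affine open subset $V_0$ and a nonzero map $\CO_{V_0}[n]\to\CF|_{V_0}$. Extend it by zero to $\CO_{V_0}[n]\oplus\CO_{V_0}[n+1]$. This complex has class $0$ in $K_0(V_0)$, so we obtain a point of $\mathsf Q(V_0)$. It suffices to lift this point to $\mathsf Q(X)$.

Complete $V_0$ to a well-ordered affine open covering $(V_\alpha)_{\alpha<\lambda}$, with $\lambda\le\omega$ in the countable case. Put $X_\alpha:=\bigcup_{\beta<\alpha}V_\beta$. In both cases $W_\alpha:=X_\alpha\cap V_\alpha$ is quasi-compact. The subsets $U\cup V_\alpha$, with $U$ open and quasi-compact and $W_\alpha\subset U\subset X_\alpha$, are cofinal among the quasi-compact open subsets of $X_{\alpha+1}$. Therefore
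\[
\mathsf Q(X_{\alpha+1})\simeq\mathsf Q(X_\alpha)\times_{\mathsf Q(W_\alpha)}\mathsf Q(V_\alpha).
\]
By Lemma \ref{extend}, $\mathsf Q(X_{\alpha+1})\to\mathsf Q(X_\alpha)$ is surjective on $\pi_0$. If $\alpha$ is a limit ordinal, every quasi-compact open subset of $X_\alpha$ lies in an earlier $X_\beta$, so $\mathsf Q(X_\alpha)\simeq\lim_{\beta<\alpha}\mathsf Q(X_\beta)$.

Represent this tower by a tower of Kan fibrations whose limit stages are strict limits. A Kan fibration that is surjective on $\pi_0$ is surjective on vertices. So our point lifts to $\mathsf Q(X_\lambda)=\mathsf Q(X)$ by transfinite induction.
\end{proof}

\begin{thm}\label{counter}
There is a separated scheme $X$, a union of $\aleph_1$ affine open subsets, such that $\D_\qc(X)$ is not a stable homotopy category. Neither is $\DA$, for any geometric smash product.
\end{thm}

\begin{proof}
We construct $X$ and a nonzero sheaf $\CF$ such that $\Hom(\CP,\CF[n])=0$ in $\D_\qc(X)$ for all perfect $\CP$ and all $n$. This suffices. Indeed, in either category the objects whose image in $\D_\qc(X)$ is left orthogonal to all $\CF[n]$ form a localizing subcategory. It contains the strongly dualizable objects but not $\CF$.

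We work over $\mathbb C$. For an infinite set $\Lambda$, let $\widehat\Lambda=\Lambda\cup\{\infty\}$ be the spectrum of the ring of functions $\Lambda\to\mathbb C$ that are constant outside a finite set. It is an inverse limit of finite discrete schemes, and perfect complexes descend along such limits \cite[3.20]{tt}. This gives:
\begin{itemize}
\item[$(\dagger)$] If $Y$ is a variety and $\CP$ is perfect on $\widehat\Lambda\times Y$, then the fibers $\CP_\lambda$ and $\CP_\infty$ are isomorphic on $Y$ for all but finitely many $\lambda$.
\end{itemize}

Take $\Lambda$ of cardinality $\aleph_1$ and a function $c\colon\Lambda\to\{0,1\}$ with both fibers uncountable. Let $L$ be the affine scheme obtained from $\widehat\NN$ and $\mathbf A^1$ by identifying $\infty$ and $0$ to a point $o$. Thus $L\setminus\{o\}=\NN\sqcup\Gm$. The scheme $S:=(\widehat\Lambda\times L)\setminus\{(\infty,o)\}$ is the union of the open subsets
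\[
S_1:=\widehat\Lambda\times(\NN\sqcup\Gm)\qquad\text{and}\qquad S_2:=\Lambda\times L .
\]
Let $E$ be an elliptic curve and let $t$ be the translation by a point of infinite order. Glue $S_1\times E$ to $S_2\times E$ by $t^{c(\lambda)n}$ over $(\lambda,n)\in\Lambda\times\NN$, and by the identity over $\Lambda\times\Gm$. The resulting scheme $X$ is proper over $S$, so it is separated. It is a union of $\aleph_1$ affine open subsets.

Let $K_0\supsetneq\mathbb C$ be an algebraically closed field. Choose a line bundle $\CL$ of degree $0$ on $E_{K_0}$ that is not defined over $\mathbb C$. Let $K$ be the function field of $\mathbf A^1_{K_0}$, and let $g\colon E_K\to X$ be the base change of $\spec K\to\{\infty\}\times\Gm\subset S$. The morphism $g$ is affine. Put $\CF:=g_*\CL_K$.

Let $\CP$ be perfect on $X$, with restrictions $\CP^1$ and $\CP^2$ to $S_1\times E$ and $S_2\times E$. By $(\dagger)$, for $\lambda$ outside a countable set we have $\CP^1_{\lambda,n}\cong\CP^1_{\infty,n}$ for all $n\in\NN$, and $\CP^1_\lambda\cong\CP^1_\infty$ on $\Gm\times E$. Choose $\alpha,\beta$ outside this set with $c(\alpha)=0$ and $c(\beta)=1$. By $(\dagger)$ for $\widehat\NN$, for all large $n$ we have
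\[
\CP^2_{\alpha,o}\cong\CP^2_{\alpha,n}\cong\CP^1_{\infty,n}\cong(t^n)^*\CP^2_{\beta,n}\cong(t^n)^*\CP^2_{\beta,o}.
\]
So $\CQ:=\CP^2_{\beta,o}$ satisfies $t^*\CQ\cong\CQ$.

The homology sheaves of $\CQ$ have no torsion, since $t$ has no finite orbit. The determinants of their Harder--Narasimhan factors are invariant under $t$, so they have degree $0$. Thus the homology sheaves are semistable of degree $0$. By Atiyah's classification \cite{at}, they are iterated extensions of line bundles of degree $0$ on $E$. None of these becomes isomorphic to $\CL$ over $K_0$, so $\R\!\Hom(\CQ_{K_0},\CL)=0$.

Now $\CP^2_\beta$ is a perfect complex on $\mathbf A^1\times E$ with fiber $\CQ$ at $0$. By semicontinuity over $\mathbf A^1_{K_0}$, the same vanishing holds at the generic point $\spec K$. On $\Gm\times E$ we have $\CP^2_\beta\cong\CP^1_\beta\cong\CP^1_\infty$. Therefore
\[
\R\!\Hom(\CP,\CF)\cong\R\!\Hom(\LL g^*\CP,\CL_K)=0.\qedhere
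\]
\end{proof}

\begin{rem}
Quasi-separation cannot be omitted from Theorem \ref{countable} either, even for quasi-compact schemes. Glue two copies of $\widehat\NN\times E$ by $t^n$ over each $n\in\NN$. By $(\dagger)$, every perfect complex restricts on each of the two fibers at $\infty$ to a complex invariant under $t$. So the direct image of $\CL$ from one of these fibers is right orthogonal to all perfect complexes.
\end{rem}

\begin{thebibliography}{AJPV}

\bibitem[AJL]{AJL} L. Alonso, A. Jerem\'{\i}as, J. Lipman, \emph{Local homology and cohomology on schemes}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 1--39, and its correction.

\bibitem[AJPV]{ajpv} L. Alonso, A. Jerem\'{\i}as, M. P\'erez, M. J. Vale, \emph{The derived category of quasi-coherent sheaves and axiomatic stable homotopy}, Adv. Math. 218 (2008), 1224--1252; arXiv:0706.0493.

\bibitem[AJS]{AJS} L. Alonso, A. Jerem\'{\i}as, M. J. Souto, \emph{Localization in categories of complexes and unbounded resolutions}, Canad. J. Math. 52 (2000), 225--247.

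\bibitem[An]{ando} R. Ando, \emph{Cohomological Cohen--Macaulayness in non-Noetherian rings}, arXiv:2608.17879.

\bibitem[At]{at} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. 7 (1957), 414--452.

\bibitem[BN]{BN} M. B\"okstedt, A. Neeman, \emph{Homotopy limits in triangulated categories}, Compositio Math. 86 (1993), 209--234.

\bibitem[BV]{bb} A. Bondal, M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003), 1--36.

\bibitem[HNR]{hnr} J. Hall, A. Neeman, D. Rydh, \emph{One positive and two negative results for derived categories of algebraic stacks}, J. Inst. Math. Jussieu 18 (2019), 1087--1111.

\bibitem[HPS]{hps} M. Hovey, J. H. Palmieri, N. P. Strickland, \emph{Axiomatic stable homotopy theory}, Mem. Amer. Math. Soc. 128 (1997), no. 610.

\bibitem[Hu]{huber} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

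\bibitem[L1]{ha} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[L2]{sag} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[N]{Ngd} A. Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. 9 (1996), 205--236.

\bibitem[R]{rou} R. Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory 1 (2008), 193--256.

\bibitem[Sc]{sch} P. Schenzel, \emph{Proregular sequences, local cohomology, and completion}, Math. Scand. 92 (2003), 161--180.

\bibitem[SGA6]{sga6} P. Berthelot, A. Grothendieck, L. Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. 225, Springer, 1971.

\bibitem[SS]{ss} A. Sl\'avik, J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On flat generators and Matlis duality for quasicoherent sheaves}, Bull. London Math. Soc. 53 (2021), 63--74; arXiv:1902.05740.

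\bibitem[SP]{stacks} The Stacks Project Authors, \emph{The Stacks project}, \texttt{stacks.math.columbia.edu}.

\bibitem[St]{str} N. P. Strickland, \emph{Axiomatic stable homotopy}, in: Axiomatic, enriched and motivic homotopy theory, Kluwer, 2004, 69--98.

\bibitem[TT]{tt} R. W. Thomason, T. Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, in: The Grothendieck Festschrift III, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
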